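\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\Large Optimal Substitutes for the Projective Ring Line\\ of an Arbitrary Register of Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Havlicek and Saniga (arXiv:0710.0941) described the commutation algebra of one
qudit by means of the projective line over $\bZ_d$. We treat any number of
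qudits of any, possibly unequal, dimensions. We count the `points' through each
vector and decide when their union is the perp-set. Our main result is that the
least number of maximal commuting sets which cover the generalized Pauli group is
exactly $D\prod_{p\mid D}(1+p^{-n_p})$. Here $D$ is the total dimension, and $n_p$
is the number of qudits whose dimension carries the highest occurring power of
the prime $p$. We also find the exact least size of a family in which every
operator occurs with the same frequency as among all points. Both optimal
families are constructed explicitly. The first yields the smallest
tomographically complete set of stabilizer bases, and the covering number by
abelian subgroups of every finite group whose commutator subgroup is cyclic and
central.
\end{abstract}

\section{Introduction}
The commutation relations of a $d$-dimensional qudit are governed by the
projective line $\bP_1(\bZ_d)$. Havlicek and Saniga showed this for square-free
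$d$ in \cite{hs0} and for all $d$ in \cite{hs}. They sorted the Pauli operators
into layers, counted the points through each vector, compared the union of these
points with the perp-set, and pointed to several qudits as the next case.
Albouy \cite{al} then found all maximal commuting sets of one qudit. Planat
\cite{pl} identified $|\bP_1(\bZ_d)|$ with the Dedekind function
$\psi(d)=d\prod_{p\mid d}(1+p^{-1})$ and examined small mixed systems by computer.
The line is also the source of the weak mutually unbiased bases of Shalaby and
Vourdas \cite{sv}. Sarkar and Yoder \cite{sy} proved that $\psi(d)$ is the largest
number of pairwise non-commuting operators of one qudit.

The line has two useful properties. It covers all operators with as few commuting
sets as possible, and it treats all operators of a layer alike. For $n$ qudits of
the same prime dimension $p$, both properties are shared by a symplectic spread,
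which gives $p^n+1$ mutually unbiased bases \cite{wf,ccks,bbrv}. Lines over
Galois rings and other chain rings supply further covers; we regard these as
folklore and return to them in Section~\ref{sect:disc}. All these constructions
rest on a ring structure which a general register lacks, and we know of no
determination of the optimal sizes beyond their reach.

In this paper both optimisation problems are solved for every register
(Theorem~\ref{thm:main}). The construction uses a different finite field for each
$p$-adic digit. On the way we extend Theorems 1, 3 and 5 of \cite{hs} to all
registers. For the layers we follow the orbit theory of Dutta and Prasad
\cite{dp0,dp}.

\section{A register, its Pauli group, symplectic module and points}
This section fixes the notation and states the two problems.

A \emph{register} consists of $N$ qudits of dimensions $d_1,\ldots,d_N>1$. We put
\[
 D:=d_1\cdots d_N,\qquad A:=\bZ_{d_1}\oplus\cdots\oplus\bZ_{d_N},\qquad
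 V:=A\oplus A .
\]
Let $X_a$ and $Z_a$ be the shift and clock operators of the $a$th qudit, where
$Z_aX_a=\exp(2\pi\mathrm{i}/d_a)X_aZ_a$. They generate the \emph{Pauli group} $G$.
Up to phases, its elements are the operators
\[
 W(b,c):=X_1^{b_1}Z_1^{c_1}\otimes\cdots\otimes X_N^{b_N}Z_N^{c_N},\qquad (b,c)\in V,
\]
which form an orthogonal basis of the operators on $\bC^D$. The group commutator
of $W(v)$ and $W(v')$ is the scalar $\exp(2\pi\mathrm{i}[v,v'])$, where
\[
 [(b,c),(b',c')]:=c\cdot b'-c'\cdot b,\qquad
 c\cdot b:=\sum_{a}\frac{c_ab_a}{d_a}\in\bQ/\bZ .
\]
This form is alternating and non-degenerate. Hence $|H|\,|H^\perp|=D^2$ and
$H^{\perp\perp}=H$ for every subgroup $H$ of $V$. In particular, the
\emph{perp-set} $v^\perp$ has $D^2/\ord(v)$ elements, which settles the number of
operators commuting with a given one. The maximal commuting sets of $G$
correspond to the \emph{Lagrangians}, i.\,e., the subgroups $L=L^\perp$. These are
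the isotropic subgroups of order $D$.

Let $\Sp(V)$ be the group of automorphisms of $V$ which preserve the form; these
are the maps induced by Clifford unitaries. Its orbits on $V$ are called
\emph{layers}. A \emph{point} is a Lagrangian which is a direct summand of $V$,
such as $L_0:=A\oplus0$. The set of points is denoted by $\cP$. For $N=1$ it is
the line $\bP_1(\bZ_d)$. We shall see that $\cP$ is a single orbit of $\Sp(V)$ and
that every vector lies on a point. The \emph{index} of $v\in V$ is
\[
 r(v):=\frac{|\cP|}{|\{L\in\cP: v\in L\}|},
\]
and $U(v)$ stands for the union of the points containing $v$.

A \emph{family} is a finite non-empty list of Lagrangians, repetitions being
allowed. It is a \emph{cover} if each vector lies in some member. It is
\emph{balanced} if each $v$ lies in exactly the fraction $1/r(v)$ of the members.
We write $\kappa$ for the least size of a cover and $\beta$ for the least size of
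a balanced family. Thus $\kappa\leq\beta\leq|\cP|$.

\section{A register with all dimensions powers of one prime}\label{sect:pp}
In this section $d_a=p^{\eps_a}$, with $p$ a prime and
$\eps:=\eps_1\geq\cdots\geq\eps_N\geq1$. For $1\leq j\leq\eps$ let
\[
 m_j:=|\{a:\eps_a=j\}|,\qquad N_j:=|\{a:\eps_a\geq j\}|,\qquad n:=m_\eps=N_\eps .
\]
Then $D=\prod_jp^{N_j}$. The module $V$ is the orthogonal sum of its
\emph{blocks} $V_j=\bZ_{p^j}^{2m_j}$. On $V_j$ the form is $p^{-j}$ times the
standard symplectic form, so $\bar V_j:=V_j/pV_j$ is a symplectic space over
$\bF_p$. We write $e_a\in A\oplus 0$ and $f_a\in0\oplus A$ for the standard
generators of the $a$th qudit. If $m_j>0$, then $e_{(j)}$ and $f_{(j)}$ denote the
first such pair in $V_j$.

Let $v\in V$ have components $v_j\in V_j$. As in \cite{hs}, the \emph{degree}
$\delta_j$ of $v_j$ is the largest $\delta\leq j$ with $v_j\in p^\delta V_j$. If
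$v_j\neq0$, we write $v_j=p^{\delta_j}u$. The class of $u$ in $\bar V_j$ is
non-zero and depends only on $v_j$; we call it $\bar v_j$.

For $i\geq0$ let $p^{o_i}$ be the order of $v$ modulo $p^iV$. Explicitly,
\begin{equation}\label{eq:o}
 o_i=\max\big\{0,\ \max_{l}\,(\min\{i,l\}-\delta_l)\big\}.
\end{equation}
We have $o_0=0$, $o_i-o_{i-1}\in\{0,1\}$ and $o_{\eps+1}=o_\eps$. Put
\[
 \Omega=\Omega(v):=\{i\geq1: o_i>o_{i-1}\},\qquad
 J=J(v):=\{j\in\Omega: j+1\notin\Omega\}.
\]
The set $\Omega$ encodes the classical Ulm sequence of $v$. For $i\in\Omega$ we
denote by $i^+$ the least element of $J$ with $i^+\geq i$. Finally, a subset of
$\{j:m_j>0\}$ is \emph{sparse} if it contains no two consecutive integers.

\begin{lem}\label{lem:deg}
For every $v\in V$ the following hold:
\begin{enumerate}
\item $\delta_l\geq i-o_i$ whenever $1\leq i\leq l\leq\eps$.
\item If $j\in J$, then $\delta_j=j-o_j<j$, and $\delta_l>\delta_j$ for all $l>j$.
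In particular, $J$ is sparse.
\item If $i\in\Omega$, then $\delta_{i^+}=i-o_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is read off from (\ref{eq:o}). Let $j\in J$. Then $o_j>0$, so
$o_j=\min\{j,l\}-\delta_l$ for some $l$. Here $l<j$ is impossible, since it would
give $o_{j-1}\geq o_j$. For any $l>j$, part (a) yields
$\delta_l\geq j+1-o_{j+1}=j+1-o_j$. So the maximum is attained at $l=j$, and (b)
follows. Part (c) holds because $o_{i^+}-o_i=i^+-i$.
\end{proof}

The next lemma is essentially due to Dutta and Prasad \cite{dp0,dp}. We include a
proof in our notation, valid also for $p=2$.

\begin{lem}\label{lem:layers}
Let $v\in V$.
\begin{enumerate}
\item The layer of $v$ contains $\sum_{j\in J}p^{\delta_j}e_{(j)}$.
\item This layer consists of all $w$ such that, for every $l$, the degree of $w_l$
is at least $l-o_l(v)$, with equality if $l\in J(v)$.
\item Every sparse set equals $J(w)$ for some $w\in V$.
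\end{enumerate}
\end{lem}
\begin{proof}
(a) By the proof of \cite[Lemma 1]{hs}, a matrix of determinant $1$ moves the pair
$(b_a,c_a)$ to the form $(p^{\gamma_a},0)$. So let $v=(b,0)$ with
$b_a=p^{\gamma_a}$. Each automorphism of $A$ extends to an element of $\Sp(V)$,
acting on the second summand by the inverse adjoint. After permuting coordinates
within blocks we may assume that, for each $j\in J$, the coefficient of $e_{(j)}$
is $p^{\delta_j}$.

Consider any other non-zero coordinate $p^\gamma$, say in block $l$. Then
$\gamma\geq l-o_l$ and $o_l>0$. If $l\in\Omega$, take $j:=l^+$. Otherwise let $j$
be the largest element of $\Omega$ below $l$; then $j\in J$ and $o_j=o_l$. In both
cases Lemma~\ref{lem:deg} gives
\[
 \delta_j+\max\{0,l-j\}=l-o_l\leq\gamma .
\]
Subtracting $p^{\gamma-\delta_j}$ times the coefficient of $e_{(j)}$ from the
coordinate in question is therefore a well-defined automorphism of $A$. It clears
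that coordinate and changes no other.

(b) The numbers $o_i$ are invariants of $\Sp(V)$, and they determine the vector
in (a). So the layer consists of all $w$ with $o_i(w)=o_i(v)$ for all $i$. By
Lemma~\ref{lem:deg}, such a $w$ satisfies the stated conditions. Conversely, the
inequalities and (\ref{eq:o}) give $o_i(w)\leq o_i(v)$. The equality in block
$i^+$ gives $o_i(w)\geq o_i(v)$ for $i\in\Omega(v)$, and hence for all $i$ by
monotonicity.

(c) Given a sparse set $\{j_1<\cdots<j_s\}$, put $w:=\sum_tp^{j_t-t}e_{(j_t)}$. By
(\ref{eq:o}), $o_i(w)=|\{t:j_t\leq i\}|$. Thus
$\Omega(w)=J(w)=\{j_1,\ldots,j_s\}$.
\end{proof}

\begin{thm}\label{thm:points}
The points form one orbit under $\Sp(V)$, and
\[
 |\cP|=\prod_{a=1}^Nd_a^{\,a}\cdot\prod_{j=1}^{\eps}\prod_{t=1}^{m_j}(1+p^{-t}).
\]
A vector $v$ lies on exactly $|\cP|/r(v)$ points, where
\begin{equation}\label{eq:r}
 r(v)=\prod_{i\in\Omega(v)}p^{N_i}\cdot\prod_{j\in J(v)}(1+p^{-m_j}).
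\end{equation}
\end{thm}
\begin{proof}
Let $L$ be a point. A complement of $L$ is isomorphic to $V/L^\perp\cong L$, so
$L$ contains a vector of order $p^\eps$. Such a vector has
$\Omega=\{1,\ldots,\eps\}$, and Lemma~\ref{lem:layers} moves it to $e_1$. Let $V'$
be the module of the remaining $N-1$ qudits. Since
$e_1^\perp=\langle e_1\rangle\oplus V'$, the Lagrangians containing $e_1$ are the
groups $\langle e_1\rangle\oplus L'$ with $L'$ a Lagrangian of $V'$. Such a group
is a direct summand of $V$ precisely when $L'$ is one of $V'$. Transitivity now
follows by induction on $N$.

Let $O$ be the layer of $v$. Counting incident pairs in $O\times\cP$ gives
\begin{equation}\label{eq:double}
 r(v)=|O|/|O\cap L_0| .
\end{equation}
By Lemma~\ref{lem:layers}(b),
\[
 |O|=\prod_lp^{2m_lo_l}\prod_{j\in J}(1-p^{-2m_j}),\qquad
 |O\cap L_0|=\prod_lp^{m_lo_l}\prod_{j\in J}(1-p^{-m_j}).
\]
As $\sum_lm_lo_l=\sum_{i\in\Omega}N_i$, we obtain (\ref{eq:r}). In particular,
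$r(e_1)=D(1+p^{-n})$. The points through $e_1$ correspond to the points of $V'$,
so the formula for $|\cP|$ follows by induction.
\end{proof}

For one qudit and a vector of degree $\delta<\eps$ we have
$\Omega=\{\delta+1,\ldots,\eps\}$, and we recover the $p^\delta$ points of
\cite[Theorem 1]{hs}. Equation (\ref{eq:double}) and the same double counting show
that a family of points is balanced if, and only if, the number of its members
through a vector is constant on each layer.

\begin{thm}\label{thm:perp}
For every $v\in V$ the perp-set $v^\perp$ is the sum of two points containing $v$.
Moreover, $U(v)=v^\perp$ if, and only if, $\langle v\rangle$ is a direct summand
of $V$.
\end{thm}
\begin{proof}
We may take $v=(b,0)$ as in Lemma~\ref{lem:layers}(a). Being a direct sum of
cyclic groups, $A/\langle b\rangle$ carries a non-degenerate symmetric form with
values in $\bQ/\bZ$. Pull it back to $A$ and write it as $(Sx)\cdot x'$ with an
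endomorphism $S$ of $A$. The graph $L$ of $S$ is a point, and
$L\cap L_0=\langle v\rangle$. Taking perp-sets gives $v^\perp=L+L_0$.

Clearly $U(v)\subset v^\perp$, and $U(0)=V$. Suppose that $\langle v\rangle$ is a
direct summand of order $p^j>1$. Then $\Omega=\{1,\ldots,j\}$ and $v=e_{(j)}$. So
$v^\perp=\langle v\rangle\oplus V'$, where $V'$ is the module of the other qudits.
Every vector of $V'$ lies on a point $L'$ of $V'$, and
$\langle v\rangle\oplus L'$ is a point of $V$. Hence $U(v)=v^\perp$.

Suppose that $\langle v\rangle$ is not a direct summand, and let $j:=\max J$. Then
$\delta_j\geq1$, since otherwise $\Omega=\{1,\ldots,j\}$ and $v=e_{(j)}$. Therefore
$w:=p^{j-1}f_{(j)}$ belongs to $v^\perp$. Note also that
$p^{o_j-1}v=p^{j-1}e_{(j)}$. If a point $L$ contained both $v$ and $w$, then a
projection $\pi$ of $V$ onto $L$ would give
\[
 0=[\pi e_{(j)},w]=[\pi(p^{j-1}e_{(j)}),f_{(j)}]=[p^{j-1}e_{(j)},f_{(j)}]=-1/p ,
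\]
which is false in $\bQ/\bZ$. So $w\notin U(v)$.
\end{proof}

We come to the construction on which the main results rest. For $t\geq1$ let
$\cS_t$ be the set of Gram matrices of the $p^t$ forms
$(z,z')\mapsto\Tr(\alpha zz')$, $\alpha\in\bF_{p^t}$, in a fixed basis of
$\bF_{p^t}$ over $\bF_p$. This is the usual symplectic spread set \cite{ccks}. We
regard its members as symmetric integer matrices with entries in
$\{0,\ldots,p-1\}$. We need just one property:
\begin{equation}\label{eq:spread}
 \mbox{for $0\neq z\in\bF_p^t$, the map $\cS_t\to\bF_p^t:S\mapsto Sz$ is a bijection.}
\end{equation}

For each non-zero block $V_j$ we single out $p^{m_j}+1$ symplectic changes of
coordinates $(b,c)\mapsto(x,y)$, called its \emph{frames}. With $S$ running
through $\cS_{m_j}$, they are
\[
 \begin{array}{lll}
 (x,y)=(b,\,c-Sb) &\mbox{and}\quad (x,y)=(c,\,-b) &\mbox{if } j=\eps,\\[2pt]
 (x,y)=(c-Sb,\,-b) &\mbox{and}\quad (x,y)=(b,\,c) &\mbox{if } j<\eps.
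 \end{array}
\]
Let $j\in J(v)$, and let $(\bar x,\bar y)$ be the coordinates of $\bar v_j$ in a
given frame. The frame \emph{suits} $v$ if $j<\eps$ and $\bar x\neq0$, or if
$j=\eps$ and $\bar y=0$. In either case $\bar x\neq 0$. By (\ref{eq:spread}),
\begin{equation}\label{eq:suit}
 \begin{array}{ll}
 \mbox{exactly one frame of $V_j$ suits $v$} &\mbox{if } j=\eps,\\
 \mbox{all but one of the frames of $V_j$ suit $v$} &\mbox{if } j<\eps.
 \end{array}
\end{equation}

Choose a frame in every non-zero block. This gives coordinates $(x,y)$ on $V$, and
we put $\eta_a:=y_a/d_a\in\bQ/\bZ$. Choose also \emph{digits}
\[
 S_i\in\cS_{N_i},\qquad 1\leq i<\eps ,
\]
each padded with zeros to an $N\times N$ matrix. There are $D/p^n$ sequences of
digits. The matrix $S_i$ involves only qudits with $\eps_a\geq i$. Hence
$p^{-i}S_ix\in(\bQ/\bZ)^N$ is well defined for $x\in A$, and its $a$th coordinate
is annihilated by $d_a$. The equation
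\begin{equation}\label{eq:L}
 \eta=\sum_{i=1}^{\eps-1}p^{-i}S_ix
\end{equation}
therefore defines a subgroup of order $D$ which is complementary to $\{x=0\}$. It
is isotropic because the digits are symmetric. So (\ref{eq:L}) is a point.

Whether a given $v$ lies on this point can be decided digit by digit. For
$1\leq i\leq\eps$ consider the condition
\[
 (C_i):\quad p^{o_{i-1}}\mbox{ annihilates the first $N_i$ coordinates of }
 \ \eta-\sum_{l=i}^{\eps-1}p^{-l}S_lx ,
\]
where $(x,\eta)$ and the $o_i$ are those of $v$. It involves only the frames of
the blocks $j\geq i$ and the digits $S_l$ with $l\geq i$.

\begin{lem}\label{lem:key}
Let $v\in V$.
\begin{enumerate}
\item The vector $v$ lies on the point \emph{(\ref{eq:L})} if, and only if,
$(C_1)$ holds. Also, $(C_i)$ implies $(C_{i+1})$ for $i<\eps$.
\item If $\eps\notin\Omega$, then $(C_\eps)$ always holds. If $\eps\in\Omega$, it
holds precisely when the frame of $V_\eps$ suits $v$.
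\item Let $i<\eps$. Fix the frames of the blocks $j\geq i$ and the digits $S_l$
with $l>i$, and assume $(C_{i+1})$. Then $(C_i)$ holds
\begin{itemize}
\item for every $S_i$, if $i\notin\Omega$;
\item for exactly one $S_i$, if $i\in\Omega$ and the frame of $V_{i^+}$ suits $v$;
\item for no $S_i$, if $i\in J$ and the frame of $V_i$ does not suit $v$.
\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
A change of frame preserves degrees. By Lemma~\ref{lem:deg}(a), the first $N_i$
coordinates of $x$ can thus be written as $p^{i-o_i}z$ with $z\in\bZ^{N_i}$. For
the same reason,
\begin{equation}\label{eq:kill}
 p^{o_i}\mbox{ annihilates } p^{-i}S_ix \mbox{ (if $i<\eps$) and every }
 \eta_a\mbox{ with }\eps_a=i .
\end{equation}

(a) The first claim holds since $o_0=0$ and $N_1=N$. The second follows from
(\ref{eq:kill}) and $o_{i-1}\leq o_i$.

(b) If $\eps\notin\Omega$, then $o_{\eps-1}=o_\eps$ and (\ref{eq:kill}) applies.
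Otherwise $\eps\in J$ and $\delta_\eps=\eps-o_\eps$. Now $(C_\eps)$ says that the
$y$-part of $v_\eps$ is divisible by $p^{\delta_\eps+1}$, that is, $\bar y=0$.

(c) Let $Q$ consist of the first $N_i$ coordinates of
$\eta-\sum_{l>i}p^{-l}S_lx$. The first $N_{i+1}$ of them are annihilated by
$p^{o_i}$ because of $(C_{i+1})$. The others are the $\eta_a$ with $\eps_a=i$. By
(\ref{eq:kill}), $Q=p^{-o_i}q$ for some $q\in\bZ^{N_i}$. So $(C_i)$ reads
\[
 p^{o_{i-1}-o_i}(q-S_iz)\in\bZ^{N_i}.
\]
For $i\notin\Omega$ this is always true. For $i\in\Omega$ it means
\begin{equation}\label{eq:cong}
 S_iz\equiv q\pmod p .
\end{equation}
By Lemma~\ref{lem:deg}(c), the part of $z$ in block $i^+$ reduces modulo $p$ to
the $x$-part of $\bar v_{i^+}$. If the frame of that block suits $v$, then
$z\not\equiv0$, and (\ref{eq:cong}) has exactly one solution by
(\ref{eq:spread}).

Finally, let $i\in J$ and suppose that the frame of $V_i$ does not suit $v$. Then
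$\bar v_i=(0,\bar y)$ with $\bar y\neq0$. So $z\equiv0$ in block $i$, and the same
holds in the higher blocks by Lemma~\ref{lem:deg}(b). But $q$ reduces to $\bar y$
in block $i$. Hence (\ref{eq:cong}) has no solution.
\end{proof}

Thus the digit $S_i$ is forced for $i\in\Omega$ and free for $i\notin\Omega$. A
frame matters only for $j\in J$, and then $j+1\notin\Omega$. The free choice at
level $j+1$ can therefore be spent on selecting a suitable frame at level $j$.
This is the idea of the next proof.

\begin{thm}\label{thm:cover}
We have $\kappa=D(1+p^{-n})$, and there is a cover of this size consisting of
points.
\end{thm}
\begin{proof}
Let $O$ be the set of vectors of order $p^\eps$. It is the complement of the
kernel of the natural map $V\to\bar V_\eps$, so $|O|=D^2(1-p^{-2n})$. The value
$p^{\eps-1}[v,w]$ is $1/p$ times the symplectic product of the images of $v$ and
$w$. Hence any Lagrangian $L$ has an isotropic image, of order at most $p^n$.
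Consequently
\begin{equation}\label{eq:low}
 \frac{|L\cap O|}{|O|}\leq\frac{D(1-p^{-n})}{D^2(1-p^{-2n})}=\frac1{D(1+p^{-n})},
\end{equation}
which proves the lower bound.

For the construction, a \emph{choice at level} $i$ will mean a frame of $V_\eps$
if $i=\eps$, and a digit $S_i$ if $i<\eps$. There are at least two choices at
every level. For each $j<\eps$ with $m_j>0$, fix a non-constant map $\varphi_j$
from the choices at level $j+1$ to the frames of $V_j$. Make arbitrary choices at
all levels, equip the blocks $j<\eps$ with the frames prescribed by the maps
$\varphi_j$, and form the point (\ref{eq:L}). This yields a family of size
$(p^n+1)D/p^n$.

Let $v\in V$. We make the choices in the order $i=\eps,\eps-1,\ldots,1$, in such a
way that after level $i$
\begin{quote}
$(C_i)$ holds, and the frame of $V_j$ suits $v$ for all $j\in J$ with $j\geq i-1$.
\end{quote}

\emph{Case 1: $i\in\Omega$.} If $i=\eps$, take the frame which suits $v$; it
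satisfies $(C_\eps)$ by Lemma~\ref{lem:key}(b). If $i<\eps$, the frame of
$V_{i^+}$ is already fixed and suits $v$, so Lemma~\ref{lem:key}(c) supplies a
digit satisfying $(C_i)$. Nothing more is needed, because $i-1\notin J$.

\emph{Case 2: $i\notin\Omega$.} Every choice satisfies $(C_i)$. If $i-1\in J$, we
take one whose image under $\varphi_{i-1}$ suits $v$. Such a choice exists, since
$\varphi_{i-1}$ is not constant and only one frame fails by (\ref{eq:suit}).

In the end $(C_1)$ holds, so $v$ lies on a member of the family.
\end{proof}

In a balanced family the frames have to be distributed evenly. This is needed
only on sparse sets of blocks, and the following lemma exploits that fact. Its
proof is the usual greedy assignment of intervals.

\begin{lem}\label{lem:labels}
Let $Q_1,\ldots,Q_\eps$ be non-empty finite sets. Let $\Lambda$ be the least common
multiple of the numbers $\prod_{j\in J}|Q_j|$, where $J$ runs through the subsets
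of $\{1,\ldots,\eps\}$ without two consecutive elements. Then there are a set
$\Xi$ of size $\Lambda$ and maps $\lambda_j:\Xi\to Q_j$ such that, for each such
$J$, all fibres of $(\lambda_j)_{j\in J}:\Xi\to\prod_{j\in J}Q_j$ have the same
size.
\end{lem}
\begin{proof}
Write each $Q_j$ as a Cartesian product of sets of prime power size. By treating
the primes separately and taking the product of the resulting sets $\Xi$, we may
assume that $Q_j=\bZ_\ell^{\,t_j}$ for one prime $\ell$. Put $\mu_{-1}=\mu_0:=0$
and $\mu_j:=\max\{\mu_{j-1},\mu_{j-2}+t_j\}$. Then $\mu_j$ is the maximum of
$\sum_{i\in J}t_i$ over the allowed subsets $J$ of $\{1,\ldots,j\}$, so
$\Lambda=\ell^{\mu_\eps}$. The intervals
$I_j:=\{\mu_{j-2}+1,\ldots,\mu_{j-2}+t_j\}$ satisfy
$I_j\subset\{1,\ldots,\mu_j\}$. Hence $I_i\cap I_j=\emptyset$ for $i\leq j-2$.
Take $\Xi:=\bZ_\ell^{\,\mu_\eps}$, and let $\lambda_j$ be the projection onto the
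coordinates in $I_j$.
\end{proof}

\begin{thm}\label{thm:bal}
Put
\begin{equation}\label{eq:Lambda}
 \Lambda:=\lcm\Big\{\prod_{j\in J}(p^{m_j}+1): J\mbox{ sparse}\Big\}.
\end{equation}
Then
\[
 \beta=\lcm\{r(v):v\in V\}=\Lambda D/p^n ,
\]
and there is a balanced family of this size consisting of points.
\end{thm}
\begin{proof}
By (\ref{eq:r}) and $m_j\leq N_j$, each $r(v)$ is an integer multiple of
$\prod_{j\in J(v)}(p^{m_j}+1)$. The size of a balanced family is a common multiple
of all $r(v)$. By Lemma~\ref{lem:layers}(c), any such common multiple is divisible
by $\Lambda$. It is also divisible by $D/p^n$, since $r(e_1)=(p^n+1)D/p^n$. These
two numbers are coprime. So all assertions will follow once we have a balanced
family of $\Lambda D/p^n$ points.

Apply Lemma~\ref{lem:labels} with $Q_j$ the set of frames of $V_j$, taken to be a
singleton if $m_j=0$. For each $\xi\in\Xi$ and each sequence of digits, form the
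point (\ref{eq:L}) with the frames $\lambda_j(\xi)$. The resulting family has the
required size.

Fix $v$ and $\xi$. If the frame of some block $j\in J(v)$ does not suit $v$, then
by Lemma~\ref{lem:key} no sequence of digits gives a point through $v$. Otherwise
the same lemma, applied for $i=\eps,\ldots,1$, shows that the fraction of
sequences giving such a point is
\[
 \prod_{i\in\Omega,\ i<\eps}p^{-N_i}.
\]
The set $J(v)$ is sparse. By Lemma~\ref{lem:labels} and (\ref{eq:suit}), the
fraction of those $\xi$ for which all frames at $J(v)$ suit $v$ is
\[
 \prod_{j\in J,\ j<\eps}(1+p^{-m_j})^{-1},
\]
multiplied by $(p^n+1)^{-1}=p^{-N_\eps}(1+p^{-m_\eps})^{-1}$ if $\eps\in J$. Since
$\eps\in J$ is equivalent to $\eps\in\Omega$, the product of the two fractions is
$1/r(v)$ by (\ref{eq:r}).
\end{proof}

\section{Registers with arbitrary dimensions}
Now let $d_1,\ldots,d_N$ be arbitrary. The module $V$ is the orthogonal sum of its
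primary components $V^{(p)}$, where $p$ runs through the prime divisors of $D$.
After rescaling coordinates by units, $V^{(p)}$ is the module of the register
whose dimensions are the non-trivial $p$-parts of the $d_a$. Let $\cP_p$, $n_p$
and $\Lambda_p$ be the set $\cP$ and the numbers $n$ and $\Lambda$ of
Section~\ref{sect:pp} for this register. So $n_p$ counts the $d_a$ which are
divisible by the highest occurring power of $p$.

Every subgroup of $V$ is the direct sum of its primary components. It is a
Lagrangian, or a direct summand, precisely when all its components are. Likewise,
$\Sp(V)$ is the product of the groups $\Sp(V^{(p)})$. Theorems~\ref{thm:points}
and \ref{thm:perp}, applied to each component, give at once the following.

\begin{thm}\label{thm:general}
The points of any register form one orbit, of size $\prod_p|\cP_p|$. A vector
$v$ with components $v^{(p)}$ has index $r(v)=\prod_pr(v^{(p)})$, the factors
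being given by \emph{(\ref{eq:r})}. Its perp-set is the sum of two points through
$v$, and it equals $U(v)$ if, and only if, $\langle v\rangle$ is a direct summand
of $V$.
\end{thm}

We can now state the main result.

\begin{thm}\label{thm:main}
For every register,
\[
 \kappa=D\prod_{p\mid D}\big(1+p^{-n_p}\big)
 \qquad\mbox{and}\qquad
 \beta=D\prod_{p\mid D}\Lambda_p\,p^{-n_p}.
\]
Both minima are attained by families of points. In every cover of size $\kappa$,
each vector of maximal order lies in exactly one member.
\end{thm}
\begin{proof}
For each $p$ take the family of Theorem~\ref{thm:cover} or
Theorem~\ref{thm:bal}, respectively, and form all direct sums with one summand
from each family. This gives a cover and a balanced family of the stated sizes.

A vector has maximal order precisely when all its components have. Multiplying
the inequalities (\ref{eq:low}), we see that a Lagrangian contains at most the
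fraction $D^{-1}\prod_p(1+p^{-n_p})^{-1}$ of these vectors. This proves the lower
bound for $\kappa$ and the last assertion.

The size of a balanced family is divisible by every $\prod_pr(v^{(p)})$. The
components of $v$ can be chosen independently. Comparing the exponents of each
prime, we find that the least common multiple of these products is
$\prod_p\lcm\{r(w):w\in V^{(p)}\}$. By Theorem~\ref{thm:bal} this is the stated
value of $\beta$.
\end{proof}

For a Lagrangian $L$, the common eigenbasis of the operators $W(v)$, $v\in L$, is
called a \emph{stabilizer basis}. The \emph{second moment} of a list of bases is
the average of $\Pi\otimes\Pi$ over all their rank one projectors $\Pi$.

\begin{cor}\label{cor:meas}
For every register the following hold:
\begin{enumerate}
\item The least number of stabilizer bases whose measurement statistics determine
every quantum state is $\kappa$.
\item If a stabilizer basis is drawn from any probability distribution, then some
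$W(v)$ is diagonal in it with probability at most $1/\kappa$. For the uniform
distribution on a smallest cover, all these probabilities are at least
$1/\kappa$.
\item The shortest list of stabilizer bases with the same second moment as the
Clifford orbit of the computational basis has length $\beta$.
\end{enumerate}
\end{cor}
\begin{proof}
The $D$ projectors of the basis belonging to $L$ and the $D$ operators
$D^{-1/2}W(v)$, $v\in L$, are two orthonormal bases of one operator space. A set
of bases determines every state exactly when its projectors span all operators,
hence exactly when its Lagrangians cover $V$. This gives (a). For (b), average
over the vectors of maximal order and use the bound from the preceding proof.

The first observation also yields
$\sum_\Pi\Pi\otimes\Pi=D^{-1}\sum_{v\in L}W(v)\otimes W(v)^\dagger$. So the second
moment of a family is $D^{-2}\sum_v\theta(v)\,W(v)\otimes W(v)^\dagger$, where
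$\theta(v)$ is the fraction of its members containing $v$. The Clifford orbit of
the computational basis corresponds to $\cP$, for which $\theta=1/r$. As the
operators $W(v)\otimes W(v)^\dagger$ are linearly independent, (c) follows.
\end{proof}

\begin{cor}\label{cor:groups}
Let $H$ be a finite group whose commutator subgroup is cyclic and central, for
instance any subgroup of a Pauli group. For each prime $p$ dividing $|H:Z(H)|$,
let $2n_p$ be the number of cyclic factors of largest order in the Sylow
$p$-subgroup of $H/Z(H)$. Then the least number of abelian subgroups which cover
$H$ is
\[
 |H:Z(H)|^{1/2}\prod_p\big(1+p^{-n_p}\big).
\]
\end{cor}
\begin{proof}
Embed $H'$ in $\bQ/\bZ$. The commutator then defines a non-degenerate alternating
form on $H/Z(H)$. It is classical that every finite abelian group with such a form
is isometric to the module $V$ of some register \cite{wa}. The maximal abelian
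subgroups of $H$ are the preimages of the Lagrangians, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussion and conclusion}\label{sect:disc}
For a single qudit, Theorem~\ref{thm:main} gives $\kappa=\beta=|\cP|=\psi(d)$. The
line $\bP_1(\bZ_d)$ is then the only smallest cover, since an admissible vector
lies in just one Lagrangian. For $n$ qudits of prime dimension $p$ we get
$\kappa=\beta=p^n+1$, and Corollary~\ref{cor:meas}(c) is the familiar $2$-design
property of a complete set of mutually unbiased bases \cite{kr}.

For other registers the three numbers separate. The table shows some values of
our formulae. Its last column is the size of the cover obtained by using one
projective line for each qudit.
\[
\begin{array}{c|r|r|r|r|r}
 (d_1,\ldots,d_N) & D & |\cP| & \kappa & \beta & \prod_a\psi(d_a)\\ \hline
 (4,2)   & 8  & 36   & 12 & 12  & 18\\
 (8,2)   & 16 & 72   & 24 & 72  & 36\\
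 (4,4)   & 16 & 120  & 20 & 20  & 36\\
 (4,2,2) & 16 & 360  & 24 & 120 & 54\\
 (8,4,2) & 64 & 3456 & 96 & 288 & 216
\end{array}
\]
The values $36$, $72$, $120$ and $360$ agree with the leading terms in Planat's
counts of maximum cliques \cite[Table 1]{pl}.

It is natural to ask when one family can be optimal in both senses, as the
projective line is. In the setting of Section~\ref{sect:pp}, $\kappa=\beta$ means
$\Lambda=p^n+1$. Recall that $p^m+1$ divides $p^n+1$ exactly when $n/m$ is an odd
integer. So, by (\ref{eq:Lambda}), $\kappa=\beta$ holds if, and only if, $m_j=0$
for all $j\leq\eps-2$ and either no qudit has exponent $\eps-1$ or $n/m_{\eps-1}$
is an odd integer. For a general register this condition must hold at every
prime.

Next we compare our covers with those coming from rings. If $A$ is the additive
group of a finite commutative chain ring with residue field of order $q$, then
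the projective line over that ring is a cover of size $D(1+q^{-1})$. This accounts
for qudits of equal dimension, through Galois rings, and for the first row of the
table. However, the cyclic factors of a chain ring have at most two different
orders, and these are consecutive powers of $p$. For the register
$(p^s,\ldots,p^2,p)$, a product of such lines therefore has at least
$D(1+p^{-1})^{\lceil s/2\rceil}$ members, whereas $\kappa=D(1+p^{-1})$. The saving
is unbounded as $s$ grows.

Corollary~\ref{cor:groups} extends the well-known value $p^n+1$ for extraspecial
groups. It complements the recent work of Lecomte \cite{le1,le2}, who bounds the
covering number of a general group in terms of its largest non-commuting subset.
In the other direction, $\kappa$ is an upper bound for the number of pairwise
non-commuting Pauli operators of a register, and by \cite{sy} this bound is sharp
for one qudit.

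Two matters are left open. Theorem~\ref{thm:general} decides when $U(v)$ is the
whole perp-set, but we have not extended the formula of \cite{hs} for $|U(v)|$ in
the remaining cases. Also, a smallest cover has no repeated members, while our
balanced families may have some. We have not determined whether the size $\beta$
can always be reached with distinct points.

\end{document}
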